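\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{RIGIDITY OF THE EINSTEIN--DE BROGLIE RELATIONS ON THE LATTICE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Broglie was led to his relations by the fact that four-momentum and wave vector obey the same transformation law. On a space-time lattice only a discrete Lorentz group survives. We prove that, in two or more space dimensions and under a sharp regularity condition, covariance under such a group forces the relations exactly when the group is irreducible. Approximate covariance forces them with a proportional error, and covariance below a cutoff $E_*$ forces them up to corrections of order $E^2/E_*$. We draw the consequences for lattice wave equations, integral periods and the rest mass.
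\end{abstract}

\section{Covariance and the de Broglie relations: continuous case}

When de Broglie extended the quantum rule of Planck and Einstein from light to matter, his guide was relativity \cite{dB}. In the continuum his argument can be made into a short uniqueness proof.

We set the speed of light equal to one and work in $V=\mathbb R^{1+d}$, $d\ge2$, with the product $\la x,y\ra=x^0y^0-\vec x\cdot\vec y$. The momenta of a particle of mass $m\ge0$ form the shell
\[
H=\{p:\ p^0=(m^2+|\vec p\,|^2)^{1/2}\},\qquad H(E)=\{p\in H:\ p^0\le E\}.
\]
We use $\vec p\in\mathbb R^d$ as the coordinate on $H$, so that $H(E)$ is a ball.

Suppose that each $p$ is given a wave $\exp 2\pi i\la K(p),x\ra$, and that $K(\gamma p)=\gamma K(p)$ for all orthochronous Lorentz transformations $\gamma$. Then $K(p)$ is fixed by the little group of $p$, so it is a multiple of $p$. The group is transitive on the nonzero momenta, so the multiple is constant. Calling it $1/h$, we have
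\begin{equation}\label{dBrel}
K(p)=p/h,\qquad\text{that is,}\qquad E=\hbar\omega,\quad \vec p=\hbar\vec k .
\end{equation}

Both steps fail on a lattice. The little group of a generic momentum is trivial, and every orbit is countable. In addition the wave vector is defined only modulo the reciprocal lattice.

The integral Lorentz transformations go back to Schild \cite{Sch}. Lorente \cite{Lor} carried (\ref{dBrel}) over to the lattice by comparing the transformation laws of its two sides, and proposed a discrete spectrum of energies and masses. That comparison shows that (\ref{dBrel}) is covariant, but not that it is the only covariant relation. Representations of discrete Poincar\'e groups have been studied by Lorente and Kramer \cite{LK}, by Divakaran \cite{Div} and, in one space dimension, by Wang \cite{Wang}. In \cite{Div,Wang} the momentum is by definition a point of the Brillouin zone. A different approach \cite{BDP} lets the continuous Lorentz group act nonlinearly on that zone. Those transformations do not permute the lattice sites, and we do not consider them.

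The closest mathematical results we know describe the invariant subsets of a torus \cite{GS,Mu}, or the equivariant maps to a torus from a compact manifold \cite{FW,BRW}. We know of no earlier determination of the covariant, or approximately covariant, maps from a mass shell to the Brillouin zone. This is the problem solved below.

\section{Covariance and the de Broglie relations: discrete case}

Let $\Lambda\subset V$ be any lattice of full rank, and let $\Lambda^*$ be its dual with respect to $\la\,,\ra$. The plane waves $\exp2\pi i\la k,x\ra$, $x\in\Lambda$, are labelled by the classes $[k]$ in the Brillouin torus $B=V/\Lambda^*$. We write $\|\cdot\|$ for the maximum norm in a fixed basis of $\Lambda^*$, and $\|\cdot\|_B$ for the distance to $\Lambda^*$.

Let $S=S^{-1}$ be a finite set of orthochronous Lorentz transformations preserving $\Lambda$, and let $\Gamma$ be the group they generate. We assume that $\Gamma$ acts irreducibly on $V$. It may have infinite index in the symmetry group of $\Lambda$. We denote by $B^\Gamma$ the set of its fixed points in $B$, and put
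\[
L=\max_{\gamma\in S}\|\gamma\|,\qquad \eta=\frac1{4(L+1)},\qquad A_0=2\max_{\gamma\in S}\gamma^0{}_0 .
\]
Then $\gamma H(E)\subset H(A_0E)$ for $\gamma\in S$. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $\Lambda$, the basis and $S$. In particular they do not depend on the mass.

Let $\Sigma$ be a dense $\Gamma$-invariant subset of $H$. It can be $H$ itself or, for $m>0$, the set of discrete momenta $m\,\Delta x/\la\Delta x,\Delta x\ra^{1/2}$ of \cite{Lor}, with $\Delta x\in\Lambda$ future timelike. An assignment of waves to momenta is a map $\kappa:\Sigma\to B$. Its \emph{defect} is
\begin{equation}
\delta=\sup_{p\in\Sigma,\ \gamma\in S}\|\kappa(\gamma p)-\gamma\kappa(p)\|_B .
\end{equation}
We call $\kappa$ \emph{coherent} if there is a positive non-increasing function $\rho$, with $E\rho(E)\to\infty$ as $E\to\infty$, such that
\begin{equation}\label{coh}
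\|\kappa(p)-\kappa(q)\|_B\le\eta\qquad\text{whenever}\quad|\vec p-\vec q\,|\le\rho(p^0).
\end{equation}
Every uniformly continuous map is coherent. A coherent map need not be continuous, or even measurable.

\begin{theorem}
The set $B^\Gamma$ is finite. For every $m\ge0$ and every coherent $\kappa$ of defect $\delta$ there are $\alpha\in\mathbb R$ and $\theta\in B^\Gamma$ such that
\begin{equation}\label{main}
\|\kappa(p)-[\alpha p]-\theta\|_B\le C\delta\qquad\text{for all }p\in\Sigma .
\end{equation}
In particular, the covariant coherent assignments are exactly
\begin{equation}\label{exact}
\kappa(p)=[\alpha p]+\theta .
\end{equation}
\end{theorem}

For the lattice of \cite{Lor} the constants can be given explicitly.

\begin{theorem}
Let $\Lambda=\mathbb Z^4$ with its standard basis, and let $S$ consist of the orthochronous integral Lorentz transformations with $\gamma^0{}_0\le2$. Then $\eta=1/24$ and $B^\Gamma=\{0,[(\frac12,\frac12,\frac12,\frac12)]\}$. If $\delta<1/100$, then (\ref{main}) holds with $C=2$.
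\end{theorem}

One may wish to assume covariance only below some energy.

\begin{theorem}
Let $E_*>0$ and $E_*\ge A_0m$. Suppose that $\kappa:H(E_*)\to B$ satisfies $\|\kappa(p)-\kappa(q)\|_B\le M|\vec p-\vec q\,|$, and that $\|\kappa(\gamma p)-\gamma\kappa(p)\|_B\le\delta$ for $\gamma\in S$, $p\in H(E_*/A_0)$. Then there are $\alpha\in\mathbb R$ and $\theta\in B^\Gamma$ such that
\begin{equation}\label{cut}
\|\kappa(p)-[\alpha p]-\theta\|_B\le C\Big(\delta+M\frac{(p^0)^2}{E_*}\Big)\qquad\text{for all }p\in H(E_*).
\end{equation}
\end{theorem}

For massless particles and a large group, measurability can replace coherence. Let $G$ be the connected Lorentz group. The condition on $\Gamma$ in the next statement holds for every subgroup of finite index in the integral Lorentz group \cite{BHC}.

\begin{theorem}
Let $m=0$ and let $\Gamma\cap G$ have finite covolume in $G$. Every Lebesgue measurable $\kappa:H\to B$ that is covariant almost everywhere has the form (\ref{exact}) almost everywhere.
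\end{theorem}

The first three theorems have a common proof. Iterating one boost shows that a light-front component of the wave vector is nearly a function of the same component of the momentum. This function could still oscillate periodically in the logarithm of its argument, and we exclude that by comparing several light fronts. The iteration is the geometric series argument of Hyers \cite{Hy} and Franks \cite{Fr}. After the proofs we show that the hypotheses are sharp.

\subsection{Light-front components}

\begin{lemma}
There are $g\in\Gamma$, $\mu>1$ and future null vectors $\xi,\xi'$ with
\[
g\xi=\mu^{-1}\xi,\qquad g\xi'=\mu\xi',\qquad\la\xi,\xi'\ra=1 .
\]
The orbit $\Gamma\xi$ contains a basis of $V$. It also contains pairwise non-proportional vectors $\xi_1,\dots,\xi_n$ such that
\begin{equation}\label{rel}
\sum_l a_l\xi_l=0,\qquad\text{with all }a_l\ne0 .
\end{equation}
\end{lemma}

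To prove this standard fact, note that a finite $\Gamma$ would fix the average of a timelike orbit. So $\Gamma$ is infinite, and it is unbounded because it preserves $\Lambda$. Factor its elements as a boost along a fixed axis between two spatial isometries. We find an unbounded sequence for which $\gamma_j/\|\gamma_j\|$ tends to a nonzero map $x\mapsto\la x,\zeta\ra\zeta'$. By irreducibility $\la\sigma\zeta',\zeta\ra\neq0$ for some $\sigma\in\Gamma$, so the traces of $\sigma\gamma_j$ are unbounded. Hence some $g=\sigma\gamma_j$ has an eigenvalue outside the unit circle. Such a Lorentz transformation is hyperbolic, which gives $\mu,\xi,\xi'$.

The orbit $\Gamma\xi$ spans $V$. Since $d\ge2$, it contains a vector $z$ proportional to neither $\xi$ nor $\xi'$. The vectors $g^jz$ are pairwise non-proportional, because the positive ratio $\la g^jz,\xi\ra/\la g^jz,\xi'\ra$ is multiplied by $\mu^2$ at each step. A minimal linearly dependent subset of them gives (\ref{rel}).\hfill$\square$

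\begin{lemma}
There are constants $A\ge2$ and $C$ with the following property. Let $E>0$ and $E\ge Am$. Let $f$ be a locally bounded Borel function on $(0,\infty)$ with $f(\mu s)=\mu f(s)$. Suppose that for some $b\in\mathbb R$
\begin{equation}\label{fe}
\Big|\sum_l a_lf(\la p,\xi_l\ra)-b\Big|\le\beta
\end{equation}
at every $p\in H(E)$ where all the arguments are positive. Then there is $\alpha$ such that $|f(s)-\alpha s|\le C\beta s/E$ for all $s>0$.
\end{lemma}

To prove this we rescale to $E=1$. The function $u(t)=e^{-t}f(e^t)$ has period $\log\mu$. By (\ref{rel}), subtracting a linear function from $f$ does not change (\ref{fe}), so we may assume that $u$ has mean zero.

If the lemma were false, there would be data $m_j,f_j,b_j,\beta_j$ with
\[
m_j\to0,\qquad\beta_j\to0,\qquad\sup|u_j|=1,
\]
and with each $u_j$ of mean zero. The $b_j$ are then bounded. Passing to a subsequence, $b_j\to b$ and $u_j\to u$ in the weak-$*$ topology of $L^\infty$. Put $f(s)=su(\log s)$.

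We first show that the convergence is uniform. Choose a null vector $\zeta$ with $\la\zeta,\xi_1\ra=1$ and a unit spacelike vector $e$ orthogonal to both. For $s>0$ the point
\[
p_j(s,v)=s\big(\zeta+ve+\tfrac12v^2\xi_1\big)+\frac{m_j^2}{2s}\,\xi_1
\]
lies on the shell of mass $m_j$, and
\begin{equation}\label{Q}
\la p_j(s,v),\xi_l\ra=sQ_l(v)+\frac{m_j^2}{2s}\la\xi_1,\xi_l\ra .
\end{equation}
Here $Q_1=1$, while for $l\ge2$ the polynomial $Q_l$ is quadratic with leading coefficient $\frac12\la\xi_1,\xi_l\ra>0$. Fix $v_0>0$ such that $Q_l$ and $Q_l'$ are positive on $[v_0,\infty)$ for $l\ge2$. Let $I=[v_0,v_0+1]$ and $J=[s_0,\mu s_0]$. If $s_0$ is small, $p_j$ has energy at most $1$ on $J\times I$ for all large $j$.

Take any convergent sequence $s_j\to s$ in $J$, and integrate (\ref{fe}) at $p_j(s_j,v)$ over $v\in I$. In each term with $l\ge2$ use (\ref{Q}) as the variable of integration. The resulting densities are uniformly bounded, are supported in a fixed compact subset of $(0,\infty)$, and converge almost everywhere. They therefore converge in $L^1$, and weak-$*$ convergence gives
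\[
a_1f_j(s_j)\longrightarrow b-\sum_{l\ge2}a_l\int_If(sQ_l(v))\,dv .
\]
Since this holds for every sequence $s_j\to s$, the $f_j$ converge uniformly on $J$ to a continuous function. Thus $u_j\to u$ uniformly, where $u$ is continuous, has mean zero, and satisfies $\sup|u|=1$.

We can now pass to the limit in (\ref{fe}) pointwise:
\[
\sum_la_lf(sQ_l(v))=b\qquad\text{on }J\times I .
\]
Comparing the two ends of $J$ gives $b=\mu b$, so $b=0$. Divide by $s$ and take Fourier coefficients in $\log s$. The function $u$ has a nonzero coefficient at some frequency $\nu\neq0$, and for this frequency
\[
a_1+\sum_{l\ge2}a_lQ_l(v)^{1+i\nu}=0 .
\]
By analyticity this identity extends from $I$ to all $v\ge v_0$. For large $v$ the sum over $l\ge2$ equals $v^{2+2i\nu}F(1/v)$, with $F$ analytic at $0$. Hence $F(z)=-a_1z^{2+2i\nu}$ for small $z>0$. This is impossible when $a_1\neq0$ and $\nu\ne0$.\hfill$\square$

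\medskip
We write $\osc_XF$ for the diameter of $F(X)$.

\begin{lemma}
Let $K:H(E_*)\to V$ be continuous. Suppose that there are vectors $n_\gamma$ with
\begin{equation}\label{coc}
\|K(\gamma p)-\gamma K(p)-n_\gamma\|\le\delta,\qquad\gamma\in S,\quad p\in H(E_*/A_0).
\end{equation}
Let $W(r)$ be the supremum of $\|K(p)-K(q)\|$ over $p,q\in H(E_*)$ with $|\vec p-\vec q\,|\le r$. Then for each positive $E\in[m,E_*]$ there is $\alpha_E$ such that
\[
\osc_{H(E)}(K-\alpha_Ep)\le C\beta,\qquad\beta=\delta+\frac{E}{E_*}W(E).
\]
\end{lemma}

To prove this, observe that $W(tr)\le(t+1)W(r)$, because $H(E_*)$ is a ball. If $E>c_2E_*$, for a small constant $c_2$ to be chosen, then $\alpha_E=0$ works. So let $E\le c_2E_*$.

Choose a finite set $T\subset\Gamma$ such that $T\xi$ contains a basis of $V$ and the vectors $\xi_l$. Choose a constant $A_1$ with $\sigma^{-1}H(AE)\subset H(A_1E)$ for $\sigma\in T$. By composition, (\ref{coc}) holds also for $g$ and for the $\sigma^{-1}$, with $C\delta$ in place of $\delta$, on $H(c_0E_*)$ for some constant $c_0>0$. The function
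\[
\phi(p)=\la K(p),\xi\ra+\frac{\la n_g,\xi\ra}{\mu-1}
\]
then satisfies
\begin{equation}\label{phi}
|\phi(gp)-\mu\phi(p)|\le C\delta\qquad\text{on }H(c_0E_*).
\end{equation}

Put $q(s)=s\xi'+(m^2/2s)\xi\in H$ and $s_*=c_1E_*$. Define $f(s)=\phi(q(s))$ for $s_*\le s<\mu s_*$, and extend $f$ to $(0,\infty)$ by $f(\mu s)=\mu f(s)$.

Let $p\in H(A_1E)$ with $s=\la p,\xi\ra>0$. We can write
\[
p=q(s)+w+t\xi,\qquad w\perp\xi,\xi',\qquad t=-\la w,w\ra/2s\ge0 .
\]
The quantities $s$, $\|w\|$ and $t+m^2/2s=\la p,\xi'\ra$ are at most $CE$. Moreover
\[
g^jp=q(\mu^js)+g^jw+\mu^{-j}t\xi ,
\]
and $\|g^jw\|\le CE$, since $g$ is an isometry of the spacelike complement of $\xi,\xi'$.

Let $N$ be the integer with $s_*\le\mu^Ns<\mu s_*$. We take first $c_1$ and then $c_2$ small. Then $N\ge0$, and $H(c_0E_*)$ contains both the points $p,gp,\dots,g^Np$ and the points used to define $f$. Summing (\ref{phi}) along this orbit gives
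\[
|\phi(p)-\mu^{-N}\phi(g^Np)|\le C\delta\sum_{j\ge1}\mu^{-j}.
\]
The point $g^Np$ lies within $CE$ of $q(\mu^Ns)$, and $\mu^{-N}\le s/s_*\le CE/E_*$. Therefore
\[
|\phi(p)-f(\la p,\xi\ra)|\le C\beta .
\]

Apply this estimate at $\sigma^{-1}p$, for $\sigma\in T$ and $p\in H(AE)$. Using (\ref{coc}) for $\sigma^{-1}$, we obtain constants $b_\sigma$ such that
\begin{equation}\label{front}
\la K(p),\sigma\xi\ra=f(\la p,\sigma\xi\ra)+b_\sigma+O(\beta)
\end{equation}
wherever the argument of $f$ is positive. In the linear combination (\ref{rel}) the left sides of (\ref{front}) cancel. Lemma 2, applied on $H(AE)$, gives $f(s)=\alpha_Es+O(\beta s/E)$.

It follows from (\ref{front}) that each $\la K(p)-\alpha_Ep,\sigma\xi\ra$ has oscillation $O(\beta)$ on $H(E)$. The points with $\la p,\sigma\xi\ra=0$ are included by continuity. Since $T\xi$ contains a basis, the lemma follows.\hfill$\square$

\subsection{Passage to the Brillouin zone}

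To prove Theorem 1 we begin with the fixed points. The homomorphism $k\mapsto(\gamma k-k)_{\gamma\in S}$ from $B$ to $B^S$ has injective differential, since $\Gamma$ fixes no nonzero vector. Its kernel $B^\Gamma$ is therefore finite, and
\begin{equation}\label{fix}
\operatorname{dist}(k,B^\Gamma)\le C\max_{\gamma\in S}\|\gamma k-k\|_B .
\end{equation}
This holds near $B^\Gamma$ by linear algebra and away from it by compactness. We may assume $\delta<1/4$, since $B$ has diameter $1/2$. We may also assume $\rho\le1$.

Next we replace $\kappa$ by a continuous map. For $x\in H$ let $U_x$ be the open ball about $x$ of radius $\rho(x^0+1)/4$. The balls with centres in $\Sigma$ cover $H$. Take a locally finite partition of unity $\chi_j$ supported in balls $U_{q_j}$, $q_j\in\Sigma$.

Fix $x\in H$. Any $q\in\Sigma$ whose ball meets $U_x$ satisfies $|q^0-x^0|\le\frac12$, and hence lies within $\frac12\rho(x^0+\frac12)$ of $x$. So (\ref{coh}) applies to any two such points. In each coordinate, their values $\kappa(q)$ lie in a single arc of length $\eta$. The coordinatewise formula
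\[
\frac1{2\pi}\arg\sum_j\chi_j\,e^{2\pi i\kappa(q_j)}
\]
thus defines a continuous map $H\to B$, which stays in these arcs on $U_x$. Since $H$ is simply connected, it has a continuous lift $K:H\to V$, and
\begin{equation}\label{lift}
\osc_{U_x}K\le\eta\quad(x\in H),\qquad\|[K(p)]-\kappa(p)\|_B\le\eta\quad(p\in\Sigma).
\end{equation}

On the dense set $\Sigma$, the continuous function $K(\gamma p)-\gamma K(p)$ lies within $\delta+(1+L)\eta=\delta+\frac14<\frac12$ of $\Lambda^*$. By connectedness it stays within this distance of a single $n_\gamma\in\Lambda^*$. For fixed $E$, the first estimate in (\ref{lift}) gives, on $H(E_*)$,
\[
W(E)\le\eta\Big(1+\frac{4E}{\rho(E_*+1)}\Big)=o(E_*)\qquad(E_*\to\infty).
\]
Taking $E_*$ large in Lemma 3, we find for every $E$ a number $\alpha_E$ with $\osc_{H(E)}(K-\alpha_Ep)\le C$. Restriction to $H(m+1)$ shows that the $\alpha_E$ stay bounded as $E\to\infty$. If $\alpha$ is a limit point, $K-\alpha p$ is bounded on all of $H$.

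It remains to improve this bound to $C\delta$. For $p\in\Sigma$ let $\tilde K(p)$ be the representative of $\kappa(p)$ within $\eta$ of $K(p)$. The vector $\tilde K(\gamma p)-\gamma\tilde K(p)$ lies within $\delta$ of a point of $\Lambda^*$, and within $\delta+\frac12$ of $n_\gamma$. Since $2\delta+\frac12<1$, that point is $n_\gamma$. Thus $R(p)=\tilde K(p)-\alpha p$ is bounded on $\Sigma$ and satisfies
\begin{equation}\label{R}
\|R(\gamma p)-\gamma R(p)-n_\gamma\|\le\delta .
\end{equation}

Put $\Omega(\zeta)=\osc_\Sigma\la R,\zeta\ra$, which is finite. For each fixed $\sigma\in\Gamma$, repeated use of (\ref{R}) gives $|\Omega(\sigma\xi)-\Omega(\xi)|\le C_\sigma\delta$. The choice $\sigma=g^{-1}$ yields $(\mu-1)\Omega(\xi)\le C\delta$. Letting $\sigma\xi$ run through a basis then yields $\osc_\Sigma R\le C\delta$. Finally, any value $k=R(p_0)$ satisfies
\begin{equation}\label{k}
\|\gamma k-k\|_B\le\delta+\osc_\Sigma R ,
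\end{equation}
and (\ref{fix}) supplies $\theta$. This proves (\ref{main}). The maps (\ref{exact}) are clearly covariant and coherent.\hfill$\square$

\medskip
To prove Theorem 2, note that $S$ contains the signed permutations of the space axes. It also contains the reflection
\[
S_4x=x+(x^0+x^1+x^2+x^3)\,(1,-1,-1,-1),
\]
which is the fourth Kac generator used in \cite{Lor}. The signed permutations preserve only two proper nonzero subspaces, the time axis and its complement. The reflection $S_4$ preserves neither, so $\Gamma$ is irreducible.

Each row of a matrix in $S$ has absolute sum $1$, $3$ or $5$. Hence $L=5$, and the class of $(\frac12,\frac12,\frac12,\frac12)$ is fixed. All eight vectors $(2,\pm1,\pm1,\pm1)$ occur as first rows.

Suppose that $D\subset\mathbb R^4$ is bounded, and that $\gamma w$ lies within $\delta'$ of $D$ for all $w\in D$, $\gamma\in S$. Let $b=\sup_D|w^0|$. The first rows give $2|w^0|+|w^1|+|w^2|+|w^3|\le b+\delta'$. This implies $b\le\delta'$, and so
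\begin{equation}\label{D}
\|w\|\le2\delta'\qquad(w\in D).
\end{equation}

By (\ref{R}), we can apply (\ref{D}) to the differences $R(p)-R(q)$ with $\delta'=2\delta$. Thus $\osc_\Sigma R\le4\delta$, and the right side of (\ref{k}) is at most $5\delta$. The sign changes now place each spatial component of $k$ within $\frac52\delta$ of $0$ or $\frac12$, modulo one. The transpositions show that this value $t$ is the same for all three, since $10\delta<\frac12$. The first row of $S_4$ then places $k^0$ within $\frac{25}2\delta$ of $t$. With $\delta=0$, the same calculation determines $B^\Gamma$.

Subtract from $R$ the representative of $\theta=[(t,t,t,t)]$ nearest to $k$. The result $R'$ has norm at most $\frac{33}2\delta$. So $R'(\gamma p)-\gamma R'(p)$ has norm at most $99\delta$, and it lies within $\delta$ of an integral vector. That vector is zero when $100\delta<1$. We can therefore apply (\ref{D}) to $D=R'(\Sigma)$ with $\delta'=\delta$, which gives $\|R'\|\le2\delta$.\hfill$\square$

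\medskip
To prove Theorem 3 we may assume $\delta<1/4$. We may also assume $M>0$, since the case $M=0$ is (\ref{fix}). A continuous lift $K$ of $\kappa$ has $W(r)\le Mr$. By connectedness it satisfies (\ref{coc}) with $n_\gamma\in\Lambda^*$. Lemma 3 gives
\[
\osc_{H(E)}(K-\alpha_Ep)\le C\beta(E),\qquad\beta(E)=\delta+ME^2/E_* .
\]

We must show that one slope serves for all $E$. For $E\ge2m$ the set $H(E)$ has diameter comparable to $E$. Hence
\[
|\alpha_{E'}-\alpha_E|\le C\beta(E)/E\qquad\text{if}\quad2m\le E\le E'\le\min(2E,E_*).
\]
Let $E_0=\min\{E_*,\max(2m,\sqrt{\delta E_*/M})\}$ and $\alpha=\alpha_{E_0}$. If $E_0=0$ we take $\alpha=\lim_{E\to0}\alpha_E$, which exists by the last estimate.

For $E_0<E\le E_*$ we have $\beta(E)\le2ME^2/E_*$, and summation over dyadic scales gives $|\alpha_E-\alpha|\le CME/E_*$. For $m\le E\le E_0$ we have $\beta(E_0)\le5\beta(E)$. In both ranges
\[
\osc_{H(E)}(K-\alpha p)\le C\beta(E).
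\]

Put $p_0=(m,\vec0)$ and $k=K(p_0)-\alpha p_0$. Then $\|K(p)-\alpha p-k\|\le C\beta(p^0)$. Also $\|\gamma k-k\|_B\le\delta+C\beta(A_0m)\le C\beta(m)$ for $\gamma\in S$. Now (\ref{fix}) gives (\ref{cut}).\hfill$\square$

\subsection{Massless particles}

To prove Theorem 4 we apply Ratner's theorem to the graph of $\kappa$. This is a well-known method; see for instance \cite{BFGW}. We use two published results.
\begin{itemize}
\item Moore \cite{Mo}: in a unitary representation of $G$, a vector fixed by a closed noncompact subgroup is fixed by $G$.
\item Ratner \cite{Ra}: let $\Delta$ be a discrete subgroup of a connected Lie group $P$, and let $U\subset P$ be a connected Ad-unipotent subgroup. Every ergodic $U$-invariant probability measure on $\Delta\backslash P$ is carried by one orbit of the stabilizer of that measure in $P$.
\end{itemize}

After a change on a null set, $\kappa$ is Borel and covariant everywhere. We may assume $\Gamma\subset G$, because once (\ref{exact}) is known, covariance makes $\theta$ a fixed point of the whole group. Let $U$ be the group of null rotations about $\xi$. Its fixed vectors in $V$ are the multiples of $\xi$.

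Take the Poincar\'e group $P=V\rtimes G$ and $\Delta=\Lambda^*\rtimes\Gamma$. The map
\[
\Gamma y\longmapsto\Delta\,(\kappa(y\xi),y)
\]
from $\Gamma\backslash G$ to $\Delta\backslash P$ is well defined and commutes with the right action of $U$. The image of the Haar probability measure is $U$-invariant, and it is ergodic by Moore's theorem. By Ratner's theorem it is carried by one orbit of its stabilizer $P_1\supset U$.

The projection of $P_1$ to $G$ has an orbit of full measure in $\Gamma\backslash G$, so it is all of $G$. A translation $(v,1)$ carries the graph of $\kappa(y\xi)$ to that of $\kappa(y\xi)+[yv]$. If it belongs to $P_1$, then $yv\in\Lambda^*$ for almost all $y$, which forces $v=0$. Thus $P_1$ is the graph of a continuous cocycle $G\to V$. Since $G$ is connected and semisimple, this cocycle has the form $y\mapsto yv-v$. It vanishes on $U$, so $v=\alpha\xi$ for some $\alpha$.

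The orbits of $P_1$ are therefore the sets $\{\Delta(k+\alpha y\xi,y):y\in G\}$. It follows that the covariant function $\kappa(y\xi)-[\alpha y\xi]$ takes its values almost everywhere in one countable set $\Gamma[k]$.

Let $\theta$ be a value taken on a set $X\subset G$ of positive measure, and let $\Gamma_\theta$ be its stabilizer in $\Gamma$. The set $\Gamma_\theta\backslash X$ is $U$-invariant. It injects into $\Gamma\backslash G$, so its measure is finite. By Moore's theorem its indicator function in $L^2(\Gamma_\theta\backslash G)$ is $G$-invariant. Hence $X$ has full measure, which proves (\ref{exact}).\hfill$\square$

\subsection{Sharpness of the hypotheses}

\emph{The error.} The defect is at most $1+L$ times the supremum of the left side of (\ref{main}). The order $\delta$ is therefore exact. In Theorem 2 the uniform distance from $\kappa$ to the family (\ref{exact}) lies between $\delta/6$ and $2\delta$.

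\emph{Coherence.} Let $m>0$, so that $\Gamma$ acts properly discontinuously on $H$. Summing the translates of a small smooth bump, we obtain a nonconstant invariant function $F\ge0$ that vanishes on an open set. It is bounded and Lipschitz for the invariant metric $|d\vec p\,|^2-(dp^0)^2$, hence also for $|d\vec p\,|^2$. The assignment
\[
\kappa(p)=[(1+F(p))\,p]
\]
is smooth and exactly covariant, and its derivative grows at most linearly with the energy. It satisfies (\ref{coh}) with $\rho(E)=\mathrm{const}/(1+E)$, but it is not of the form (\ref{exact}). So the condition $E\rho(E)\to\infty$ cannot be replaced by $\liminf E\rho(E)>0$, and Theorem 4 has no massive analogue. This example even has de Broglie's phase velocity $E/|\vec p\,|$.

\emph{The cutoff term.} Take $F$ as above, as a fixed function of $p/m$, and let $t$ be a small constant multiple of $Mm/E_*$. Then $[tF(p)p]$ satisfies the hypotheses of Theorem 3 with $\delta=0$. When $tm$ is small, its distance from the maps (\ref{exact}) at energies comparable to $m$ is of order $tm$, that is, $Mm^2/E_*$. At these energies the second term of (\ref{cut}) cannot be improved.

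\emph{Irreducibility.} If $\Gamma$ is reducible, it commutes with a non-scalar linear map $\Pi$. When there is a proper nondegenerate invariant subspace, we take the orthogonal projection on it. Otherwise $\Gamma$ preserves a null line $\mathbb R\zeta$. If some $g\in\Gamma$ rescaled $\zeta$ nontrivially, then for each $\gamma\in\Gamma$ the conjugates $g^j\gamma g^{-j}$ would be bounded for one sign of $j$. By discreteness $\gamma$ would commute with a power of $g$, and so would preserve the nondegenerate boost plane of $g$, contrary to assumption. Hence $\zeta$ is fixed, and we take $\Pi p=\la p,\zeta\ra\zeta$. In either case $[\Pi p]$ is Lipschitz and covariant. It is not of the form (\ref{exact}), since $H$ is connected and lies in no hyperplane.

\emph{Dimension.} For $d=1$, take a lattice invariant under a boost and parity, such as those of \cite{Wang}. Let $f(s)=su(\log s)$, with $u$ smooth and of period $\log\mu$. Then $s\xi'+t\xi\mapsto[f(s)\xi'+f(t)\xi]$ is Lipschitz and covariant for every such $u$. Rigidity needs at least two space dimensions.

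\section{Physical consequences}

We return to the hypercubic lattice of Theorem 2, with the spacing as unit of length, and consider coherent assignments. We leave aside the degenerate case in which all the wave vectors lie within $2\delta$ of one fixed point. Thus $\alpha\ne0$ whenever $\delta<1/100$.

For $\alpha\neq0$ the set $[\alpha\Sigma]$ is dense in $B$. Indeed, countably many hyperplanes cannot cover the light cone, so there is a future null vector with rationally independent components. By Kronecker's theorem every tail of its ray is dense modulo $\mathbb Z^4$, and $H$ is asymptotic to that ray. Consequently, if $\delta<1/100$,
\begin{equation}\label{dense}
\operatorname{dist}(k,\kappa(\Sigma))\le2\delta\qquad\text{for every }k\in B .
\end{equation}
We draw four conclusions.

\medskip
i) Exact covariance implies the existence of a constant $h=1/\alpha$, although it does not fix its value. The wave of a particle is
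\[
\exp\big(i\la p,x\ra/\hbar\big)\qquad\text{or}\qquad(-1)^{x^0+x^1+x^2+x^3}\exp\big(i\la p,x\ra/\hbar\big).
\]
No condition on phase or group velocity has been assumed. Since $\la p+q,p-q\ra=0$ on the shell, the continuously lifted frequency and wave vector satisfy
\[
\Delta\omega=\vec u\cdot\Delta\vec k,\qquad\vec u=\frac{\vec p+\vec q}{p^0+q^0}.
\]
This is the discrete group velocity relation of \cite{Lor}, with the velocity formed from the mean momentum and the mean energy.

\medskip
ii) A local wave equation forces a minimum violation of covariance. Suppose that all the waves $\kappa(p)$ solve one nontrivial linear difference equation with constant coefficients, whose shifts are at most $r$ steps along each axis. Its symbol is a trigonometric polynomial of degree at most $r$ in each of four variables. By Bernstein's inequality it has no zero at distance less than $1/(8\pi r)$ from a point of maximal modulus. Then (\ref{dense}) gives
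\begin{equation}\label{local}
\delta\ge\min\Big(\frac1{100},\ \frac1{16\pi r}\Big).
\end{equation}
The qualitative statement $\delta>0$ also follows from the theorems on invariant sets in \cite{GS,Mu}. For an equation of range one, like the four-dimensional form of the one in \cite{Lor}, we get $\delta\ge1/100$.

The order $1/r$ in (\ref{local}) is attained. For large $r$, round each component of $p/h$ to the nearest multiple of $1/r$. This assignment is coherent, its defect is at most $3/r$, and its waves solve $\psi(x^0+r,\vec x)=\psi(x^0,\vec x)$.

\medskip
iii) Integral periods are incompatible with a small defect. The frequencies $1/N$, $N$ a nonzero integer, avoid the arc $(\frac13,\frac12)$. By (\ref{dense}), an assignment that uses only these frequencies has $\delta\ge1/100$. Hence the rule $E=h/N\tau$ of \cite{Lor}, where $\tau$ is the time step, cannot hold for all momenta of a covariant coherent assignment.

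\medskip
iv) Covariance does not quantize the rest mass, since (\ref{exact}) exists for every $m$. One may ask in addition that the shell $H$ contain a momentum whose wave is periodic along all four axes. This means $p/h\in\mathbb Q^4$, and such a momentum exists exactly when $s=(m/h)^2$ is rational. For the sufficiency take $p/h=(\frac{s+1}2,\frac{s-1}2,0,0)$. In ordinary units the admissible masses are
\[
m=\frac{h}{c^2\tau}\sqrt s,\qquad s\in\mathbb Q,\quad s\ge0 .
\]
They are dense in $[0,\infty)$. The discrete spectrum of \cite{Lor} is the subset $s=1/N^2$, selected by requiring an integral period in the rest frame.

\begin{thebibliography}{99}
\bibitem{dB} L. de Broglie, Recherches sur la th\'eorie des quanta, \emph{Ann. de Physique} (10) \textbf{3} (1925) 22.
\bibitem{Sch} A. Schild, Discrete space-time and integral Lorentz transformations, \emph{Phys. Rev.} \textbf{73} (1948) 414.
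\bibitem{Lor} M. Lorente, Einstein-de Broglie relations on the lattice, arXiv:quant-ph/0401011.
\bibitem{LK} M. Lorente and P. Kramer, Representations of the discrete inhomogeneous Lorentz group and Dirac wave equation on the lattice, arXiv:hep-lat/0401019.
\bibitem{Div} P. P. Divakaran, The Poincar\'e group of discrete Minkowskian space-time, arXiv:hep-lat/0204027; Matter in discrete space-times, arXiv:2404.04548.
\bibitem{Wang} P. Wang, Poincar\'e crystal on the one-dimensional lattice, arXiv:2009.09441.
\bibitem{BDP} A. Bisio, G. M. D'Ariano and P. Perinotti, Special relativity in a discrete quantum universe, arXiv:1503.01017.
\bibitem{GS} Y. Guivarc'h and A. N. Starkov, Orbits of linear group actions, random walks on homogeneous spaces and toral automorphisms, \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004) 767.
\bibitem{Mu} R. Muchnik, Semigroup actions on $\mathbb T^n$, \emph{Geom. Dedicata} \textbf{110} (2005) 1.
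\bibitem{FW} D. Fisher and K. Whyte, Continuous quotients for lattice actions on compact manifolds, arXiv:math/0405273.
\bibitem{BRW} A. Brown, F. Rodriguez Hertz and Z. Wang, Global smooth and topological rigidity of hyperbolic lattice actions, arXiv:1512.06720.
\bibitem{BHC} A. Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, \emph{Ann. of Math.} \textbf{75} (1962) 485.
\bibitem{Hy} D. H. Hyers, On the stability of the linear functional equation, \emph{Proc. Natl. Acad. Sci. USA} \textbf{27} (1941) 222.
\bibitem{Fr} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} \textbf{14} (1970) 61.
\bibitem{BFGW} U. Bader, A. Furman, A. Gorodnik and B. Weiss, Rigidity of group actions on homogeneous spaces, III, arXiv:1201.5367.
\bibitem{Mo} C. C. Moore, Ergodicity of flows on homogeneous spaces, \emph{Amer. J. Math.} \textbf{88} (1966) 154.
\bibitem{Ra} M. Ratner, On Raghunathan's measure conjecture, \emph{Ann. of Math.} \textbf{134} (1991) 545.
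\end{thebibliography}

\end{document}
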